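\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Slowly varying deformations and uniqueness]{Slowly varying deformations and uniqueness for semilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the uniqueness theorems of Berestycki and Graham for monostable Dirichlet problems on exterior-star domains, large dilations, and asymptotically uniformly Lipschitz epigraphs. In each case we deform one solution by an amount that grows slowly at infinity. This yields an explicit strict supersolution that can meet a second solution only in a bounded region, where the second derivative test rules out contact. No stability theory and no prior uniqueness theorem is needed.
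\end{abstract}

\maketitle

\section{Overview and main results}

This paper concerns positive bounded solutions $u\in C^2(\Omega)\cap C(\overline\Omega)$ of
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta u=f(u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega
\end{cases}
\end{equation}
on a possibly unbounded domain $\Omega\subset\R^d$. Berestycki and Graham \cite{BG} proved three uniqueness theorems for this problem by their stable-compact method. The one they call their main theorem is Theorem~\ref{thm:AUL} below. We prove all three with elementary barriers.

Our hypotheses are those of \cite{BG}. The reaction $f\colon[0,\infty)\to\R$ is of class $C^{1,\gamma}$, where we may take $0<\gamma<1$, and it is \emph{positive}:
\begin{equation}\tag{P}
f(0)=f(1)=0,\qquad f'(0)>0>f'(1),\qquad f>0\text{ on }(0,1),\qquad f<0\text{ on }(1,\infty).
\end{equation}
A \emph{domain} is a nonempty connected open set that is uniformly $C^{2,\gamma}$. That is, there are $r_0,M_0>0$ such that for each $p\in\partial\Omega$, in suitable orthonormal coordinates, $\Omega\cap B_{r_0}(p)$ is the part of $B_{r_0}(p)$ above the graph of a function with $C^{2,\gamma}$ norm at most $M_0$. We call $\gamma,r_0,M_0$ the \emph{smoothness constants}.

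We start with the complements of star-shaped obstacles.

\begin{definition}
A domain $\Omega\ne\R^d$ is \emph{strongly exterior-star} about $x_*$ if $\R^d\setminus\Omega$ is star-shaped about every point in a neighborhood of $x_*$.
\end{definition}

\begin{theorem}\label{thm:ES}
If $\Omega$ is strongly exterior-star about $x_*$, then \eqref{eq:main} has exactly one positive bounded solution $u$, and $(x-x_*)\cdot\nabla u>0$ in $\Omega$.
\end{theorem}

This is \cite[Theorem~2.1]{BG} without the assumption that the obstacle agrees with a convex set far from the origin. The second theorem, from \cite[\S3]{BG}, places no restriction on the shape of the domain.

\begin{theorem}\label{thm:dilation}
For every domain $\Omega$ there is $\kappa_0(f,\Omega)>0$ such that \eqref{eq:main} has exactly one positive bounded solution on $\kappa\Omega$ whenever $\kappa\ge\kappa_0$.
\end{theorem}

The third, from \cite[\S4]{BG}, treats \emph{epigraphs}, namely domains $\{(x',y)\in\R^{d-1}\times\R: y>\phi(x')\}$ with $\phi$ continuous. By the Arzel\`a--Ascoli theorem, any sequence of translates $\Omega-q_n$ has a subsequence that converges locally uniformly to an open set, together with the boundary charts and their first two derivatives. If $|q_n|\to\infty$, this set is a \emph{limit of $\Omega$ at infinity}. (See the appendix of \cite{BGkpp} for the formalism.)

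\begin{definition}\label{def:AUL}
An epigraph is \emph{asymptotically uniformly Lipschitz} (AUL) if, for some $M<\infty$, each of its limits at infinity other than $\R^d$ is a rotated epigraph of an $M$-Lipschitz function.
\end{definition}

\begin{theorem}\label{thm:AUL}
If $\Omega$ is an AUL epigraph, then \eqref{eq:main} has exactly one positive bounded solution $u$, and $\partial_yu>0$ in $\Omega$.
\end{theorem}

The results of \cite{BG} on asymptotically flat epigraphs and planar convex epigraphs are deduced there as special cases of this theorem.
\medskip

To compare two solutions $u$ and $v$, one usually dilates or translates $u$ until it lies above $v$, and then undoes the deformation. The difficulty in an unbounded domain is that the first contact may occur at infinity. We prevent this by making the size of the deformation proportional to $\br{x}^\eps$, where $\br{x}:=(1+|x|^2)^{1/2}$. Far away, the deformed function then samples $u$ deep inside $\Omega$, where $u$ is close to $1$. The price is an error of relative order $\eps$ in the equation, so we need some strictness to absorb it.

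Dilations supply this strictness, but translations do not. For the latter we observe that every positive reaction admits an explicit concave function $G$ with $G'f-Gf'>0$ on $[0,1]$. As a result, $u+sG(u)$ is a strict supersolution for small $s>0$, on any domain. It is negative on $\partial\Omega$, and an inward shift of order $s$ corrects that. One barrier of this kind proves both Theorem~\ref{thm:dilation} and Theorem~\ref{thm:AUL}.

The only results we quote are textbook ones \cite{GT}: the classical maximum principles, Harnack's inequality, Schauder estimates, and the method of sub- and supersolutions.

\subsubsection*{Earlier proofs}
Berestycki, Caffarelli, and Nirenberg \cite{BCN} proved uniqueness on globally Lipschitz epigraphs. The proof of Theorem~\ref{thm:AUL} in \cite{BG} starts from their theorem. It establishes a uniform spectral gap on Lipschitz epigraphs with the help of Carleson's inequality, transfers the gap to the far field of $\Omega$ by an eigenvalue inequality of Lieb, and then applies a maximum principle for unbounded domains. The proof of Theorem~\ref{thm:dilation} there follows a similar spectral route from the half-space, and the exterior-star proof uses limit domains and induction on the dimension. None of these steps is used below. For bounded $\Omega$, results like Theorem~\ref{thm:dilation} go back to Angenent \cite{Angenent}, Dancer \cite{Dancer}, and Cl\'ement and Sweers \cite{CS}.

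\subsubsection*{Recent extensions}
Ji and Wu \cite{JW} have proved uniqueness and nondegeneracy on all domains with star-shaped complement, so the statement of Theorem~\ref{thm:ES} is contained in their work. They construct extremal solutions, show by calibration that these minimize an energy, and compare minimizers. Ji \cite{Ji} has proved uniqueness on all planar epigraphs, by a flux identity and a study of limit domains, and has found epigraphs with several solutions when $d\ge3$. Sun and Zhang \cite{SZ} have extended Theorem~\ref{thm:dilation} to Robin conditions, uniformly in the parameter. We do not recover these extensions, and we do not revisit the nonuniqueness examples of \cite{BG}.

\subsubsection*{Sources of the method}
Our contact arguments are instances of the classical sweeping and sliding methods; see \cite{BN}. The use of dilations outside star-shaped sets and of vertical translations in epigraphs follows \cite{BG,BCN}. Lemma~\ref{lem:basic} is standard, and our proof of its part (ii) is essentially the one in \cite{BG}. Deformations of variable size occur in Caffarelli's work on free boundaries \cite{Caffarelli}, and slowly growing penalties are common in the theory of viscosity solutions \cite{CIL}. Balancing a shift against a change of amplitude recalls the barriers of Fife and McLeod \cite{FM}, while concave functions of a solution serve as supersolutions in \cite{BCMR}. Our contribution is the barriers \eqref{eq:ES-barrier} and \eqref{eq:barrier} and the proofs they afford.

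\subsection*{Organization}
Section~\ref{sec:ES} records basic estimates and proves Theorem~\ref{thm:ES}. In Section~\ref{sec:barrier} we build the barrier for translations. We apply it to dilated domains in Section~\ref{sec:dilation} and to epigraphs in Section~\ref{sec:epigraphs}. Section~\ref{sec:open} poses two questions.

\section{Exterior-star domains}\label{sec:ES}

From now on, a \emph{solution} is a positive bounded solution of \eqref{eq:main}, extended by zero to $\R^d$. We write
\[
\rho(x):=\dist(x,\R^d\setminus\Omega)\qquad\text{and}\qquad g(z):=\frac{f(z)}{z}=\int_0^1f'(tz)\,dt.
\]
Thus $g\in C^\gamma([0,1])$ is positive on $[0,1)$ and decreasing near $1$.

\subsection{Basic estimates}
The facts in this subsection hold on every domain.

\begin{lemma}\label{lem:basic}
\textup{(i)} Every solution satisfies $u\le1$, and $u<1$ if $\Omega\neq\R^d$.

\textup{(ii)} For each $m\in(0,1)$ there is $R(m)>0$, depending only on $m,f,d$, such that every solution satisfies $u>m$ where $\rho\ge R(m)$.

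\textup{(iii)} If $\rho\ge R(1/2)$ at some point, then a solution exists.
\end{lemma}

\begin{proof}
(i) Suppose $S:=\sup u>1$, and let $x_\delta$ maximize $u-\delta\br{x}$. As $\delta\searrow0$ we have $u(x_\delta)\to S$ and $f(u(x_\delta))=-\Delta u(x_\delta)\ge-\delta d$. Hence $f(S)\ge0$, contrary to (P). The strict inequality follows from the strong maximum principle.

(ii) Take $R$ so large that the first Dirichlet eigenvalue $\lambda$ of $B_{R/2}$ satisfies $\lambda<g$ on $[0,m]$. Let $\psi$ be the eigenfunction with $\max\psi=\psi(0)=1$. If $\rho(x)\ge R$, let $t>0$ be the largest number such that $t\psi(\cdot-x)\le u$ on $\overline B_{R/2}(x)$. Equality holds at an interior point $p$, where $f(u)=-\Delta u\le\lambda u$. So $m<u(p)\le t\le u(x)$.

(iii) With $m=1/2$ above, the extension of $\frac12\psi(\cdot-x)$ by zero is a weak subsolution, and $1$ is a supersolution. Solve the Dirichlet problem between them on $\Omega\cap B_n$ and let $n\to\infty$, using elliptic estimates up to $\partial\Omega$. The limit is positive by the strong maximum principle.
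\end{proof}

Since $0\le u\le1$, interior and boundary Schauder estimates give
\begin{equation}\label{eq:global}
|\nabla u|+|D^2u|\le C\quad\text{in }\Omega,
\end{equation}
where $C$ depends only on $f$, $d$, and the smoothness constants. Also, $u$ solves the linear equation $\Delta u+g(u)u=0$, whose coefficient is bounded and uniformly H\"older on $\{\rho\ge\delta/2\}$ for each $\delta>0$. The interior Schauder and Harnack inequalities therefore give
\begin{equation}\label{eq:relative}
|\nabla u|+|D^2u|\le C_\delta\,u\quad\text{where }\rho\ge\delta.
\end{equation}
We will insert these bounds in the chain rule
\begin{equation}\label{eq:chain}
\Delta(u\circ\Psi)=\operatorname{tr}\big(D\Psi^{\top}D^2u(\Psi)\,D\Psi\big)+\nabla u(\Psi)\cdot\Delta\Psi.
\end{equation}

\subsection{Uniqueness by a slowly growing dilation}

\begin{proof}[Proof of Theorem~\ref{thm:ES}]
We may assume that $x_*=0$ and that $\R^d\setminus\Omega$ is star-shaped about each point of $B_\theta$. If $x\in\Omega$, $\kappa\ge1$, and $|\xi|<\theta$, then $x$ lies on the segment from $-\xi$ to $\kappa x+(\kappa-1)\xi$, so the latter point belongs to $\Omega$. Hence
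\begin{equation}\label{eq:star}
\rho(\kappa x)\ge\theta(\kappa-1)\quad\text{for all }x\in\overline\Omega\text{ and }\kappa\ge1.
\end{equation}
In particular, a solution exists by Lemma~\ref{lem:basic}(iii).

Let $u$ and $v$ be solutions and fix $k>1$. For every $m<1$ close enough to $1$, we have $k^2g(mz)>g(z)$ for all $z\in[0,1]$. Near $z=1$ this holds because $g$ is decreasing and $g(mz)>0$; elsewhere it holds because $g$ is uniformly continuous and bounded away from zero. Fix such an $m$, and then $\eta>0$ such that
\begin{equation}\label{eq:margin}
k^2\big[g(mz)-\eta\big]>g(z)\ge0\quad\text{for all }z\in[0,1].
\end{equation}

For $\eps\in(0,1)$, $t\ge k$, and $x\in\overline\Omega$, define
\begin{equation}\label{eq:ES-barrier}
U_t(x):=u(\kappa x),\qquad\text{where }\kappa:=t\br{x}^\eps\ge k.
\end{equation}
By \eqref{eq:star}, $\rho(\kappa x)\ge\theta(k-1)$, so $U_t>0$ on $\overline\Omega$. The map $\Psi(x):=\kappa x$ satisfies $|D\Psi-\kappa I|+|\Delta\Psi|\le C\eps\kappa$. Thus \eqref{eq:relative} and \eqref{eq:chain} yield
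\begin{equation}\label{eq:ES-super}
-\Delta U_t\ge\kappa^2\big[g(U_t)-C\eps\big]U_t\quad\text{in }\Omega,
\end{equation}
with $C$ independent of $t$ and $\eps$. Take $\eps\le\eta/C$.

We claim that $U_t>mv$ on $\overline\Omega$ for all $t\ge k$. Wherever this fails, Lemma~\ref{lem:basic} and \eqref{eq:star} imply that $\theta(t\br{x}^\eps-1)\le R(m)$. So the pairs $(t,x)$ at which it fails form a compact set. If this set is nonempty, choose a pair in it with $t$ maximal. Then $U_t\ge mv$ on $\overline\Omega$, with equality at $x$, and $x\in\Omega$ because $U_t(x)>0$. At $x$ we therefore have
\[
-\Delta U_t\le-m\Delta v=g(v)U_t.
\]
But \eqref{eq:ES-super} and \eqref{eq:margin} give $-\Delta U_t\ge k^2[g(mv)-\eta]U_t>g(v)U_t$ there. This contradiction proves the claim.

Set $t=k$ and let $\eps\to0$, then $m\to1$. We obtain $u(kx)\ge v(x)$ for all $k>1$. Hence $u\ge v$, and exchanging the two solutions gives $u=v$.

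The same inequality shows that $Z:=x\cdot\nabla u\ge0$. Since $-\Delta Z=f'(u)Z+2f(u)$ and $f(u)>0$, the function $Z$ cannot attain the minimum value $0$ in $\Omega$.
\end{proof}

The regularity of $\partial\Omega$ was used in this proof only for existence.

\section{A barrier for translations}\label{sec:barrier}

\subsection{Perturbing the amplitude}
The following calculus lemma takes the place of linear stability.

\begin{lemma}\label{lem:G}
There are constants $\mu,\sigma_0>0$ and a smooth increasing concave function $G\colon[0,1]\to[-1,1]$ with $G(0)<0<G(1)$ such that
\begin{equation}\label{eq:G}
\big[1+sG'(z)\big]f(z)\ge f\big(z+sG(z)\big)+\mu s
\end{equation}
whenever $0<s\le\sigma_0$ and both $z$ and $z+sG(z)$ lie in $[0,1]$.
\end{lemma}

\begin{proof}
Choose $0<a<b<1$ such that $f'>0$ on $[0,a]$ and $f'<0$ on $[b,1]$. Then choose $\lambda>0$ such that $\lambda f>|f'|$ on $[a,b]$, and set
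\[
G(z):=e^{-\lambda b}-e^{-\lambda z}.
\]
On $[0,a]\cup(b,1]$ we have $G'f\ge0$ and $Gf'<0$. On $[a,b]$ we have $|G|\le e^{-\lambda z}$, so $G'f-Gf'\ge e^{-\lambda z}(\lambda f-|f'|)>0$. Hence $G'f-Gf'\ge2\mu$ on $[0,1]$ for some $\mu>0$. Since $f(z+sG(z))=f(z)+sG(z)f'(z)+o(s)$ uniformly in $z$, \eqref{eq:G} follows.
\end{proof}

\subsection{Inward directions}
We next specify the directions in which we may shift. Let $\nu$ denote the inward unit normal of $\partial\Omega$, and fix $\theta\in(0,1]$ for the rest of the section.

\begin{definition}
A vector $e$ with $|e|\le1$ is \emph{$(\theta,L)$-inward} at $x\in\R^d$ if $e\cdot\nu\ge\theta$ on $\partial\Omega\cap B_L(x)$. If such a vector exists, we call $x$ \emph{$(\theta,L)$-regular}.
\end{definition}

The condition on $e\cdot\nu$ is vacuous if $B_L(x)$ misses $\partial\Omega$. If $e$ is $(\theta,L)$-inward at $x\in\overline\Omega$, then
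\begin{equation}\label{eq:cone}
\rho(x+te)\ge\theta t\quad\text{for }0\le t\le L/2.
\end{equation}
Indeed, let $|\xi|<\theta$. The path $t\mapsto x+t(e+\xi)$ stays in $B_L(x)$ up to time $L/2$, and its velocity points strictly into $\Omega$ at any boundary point it meets. So it lies in $\Omega$ for $0<t\le L/2$.

Inward vectors can be chosen to vary slowly.

\begin{lemma}\label{lem:field}
For each $L\ge1$ there is a smooth vector field $X$ on $\R^d$ with $|X|\le1$ and $|DX|+|D^2X|\le C(d)/L$ such that $X(x)$ is $(\theta,L)$-inward at every $(\theta,3L)$-regular point $x$.
\end{lemma}

\begin{proof}
Rescaling a periodic partition of unity, we obtain a partition of unity $(\chi_j)$ subordinate to balls $B_L(p_j)$ with $\sum_j(|\nabla\chi_j|+|D^2\chi_j|)\le C(d)/L$. Let $e_j$ be $(\theta,2L)$-inward at $p_j$ if there is such a vector, and zero otherwise. Put $X:=\sum_j\chi_je_j$. If $x$ is $(\theta,3L)$-regular and $\chi_j(x)\neq0$, then $B_L(x)\subset B_{2L}(p_j)\subset B_{3L}(x)$, so $e_j$ is $(\theta,L)$-inward at $x$. This property passes to convex combinations.
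\end{proof}

We also need a uniform version of Hopf's lemma. Let $L_0:=2R(1/2)/\theta$.

\begin{lemma}\label{lem:Hopf}
Suppose all points of $\Omega$ outside a bounded set are $(\theta,L_0)$-regular. Then each solution satisfies
\begin{equation}\label{eq:Hopf}
u\ge c\min\{\rho,1\}
\end{equation}
for some $c>0$. If all points of $\Omega$ are $(\theta,L_0)$-regular, then $c$ depends only on $f,d,\theta$, and the smoothness constants.
\end{lemma}

\begin{proof}
The smoothness constants determine $r>0$ such that $\Omega$ has an interior tangent ball of radius $2r$ at each boundary point. Suppose $\rho(x)\ge r$ and $e$ is $(\theta,L_0)$-inward at $x$. By \eqref{eq:cone},
\[
\rho(x+te)\ge\max\{r-t,\theta t\}\ge\theta r/2\quad\text{for }0\le t\le L_0/2,
\]
and $u>1/2$ at the far end of this segment. Harnack's inequality along the segment gives $u(x)\ge c_0(f,d,\theta,r)>0$. Any remaining points of $\{\rho\ge r\}$ lie in a compact subset of $\Omega$. Decreasing $c_0$ if there are such points, we get $u\ge c_0$ on $\{\rho\ge r\}$.

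Now let $0<\rho(x)<r$, and let $B_{2r}(p)$ be the interior ball at a boundary point nearest to $x$. Then $|x-p|=2r-\rho(x)$ and $u\ge c_0$ on $\overline B_r(p)$. Since $u$ is superharmonic, it dominates the radial harmonic function on $B_{2r}(p)\setminus\overline B_r(p)$ with inner value $c_0$ and outer value $0$. That function is at least $c\rho(x)$ at $x$.
\end{proof}

\subsection{The barrier}
For $N\ge1$, let $D_N$ denote the closed ball $\{\br{x}\le N\}$. We say that $v$ \emph{touches $w$ from below} at $x$ if $v\le w$ near $x$ and $v(x)=w(x)$.

\begin{proposition}\label{prop:barrier}
Let $u$ be a solution satisfying \eqref{eq:Hopf}. There exist $L_1>0$, depending only on $c,f,d,\theta$, and the smoothness constants, and functions $w_N\colon D_N\to\R$, jointly continuous in $(N,x)$, with the following properties.
\begin{enumerate}
\item[(a)] $w_N\to u$ locally uniformly as $N\to\infty$.
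\item[(b)] If $x\in\overline\Omega\cap D_N$ is $(\theta,L_1)$-regular, then $w_N(x)>0$. If in addition $x\in\partial D_N$, then $w_N(x)>1$.
\item[(c)] No translate of a solution touches $w_N$ from below at an interior point of $D_N$ where $w_N>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma:=\min\{\sigma_0,c/2\}$. Since $G(1)>0$, we can fix $m\in(0,1)$ with $m+\sigma G(m)>1$. Set $T:=\max\{1,R(m)\}/\theta$. Given $\eps\in(0,1)$, to be chosen below, take $L\ge2T$ so large that the field $X$ from Lemma~\ref{lem:field} satisfies $|DX|+|D^2X|\le\eps$. Let $L_1:=3L$. On $D_N$ we define
\begin{equation}\label{eq:barrier}
\tau:=\Big(\frac{\br{x}}{N}\Big)^{\eps},\qquad\Psi:=x+T\tau X,\qquad U:=u\circ\Psi,\qquad w_N:=U+\sigma\tau G(U).
\end{equation}
Here $0<\tau\le1$, and $\tau\to0$ locally uniformly as $N\to\infty$. This gives (a).

At a point $x$ as in (b), \eqref{eq:cone} yields $\rho(\Psi)\ge\theta T\tau\ge\tau$. Hence $U\ge c\tau$ and $w_N\ge(c-\sigma)\tau>0$. If $x\in\partial D_N$, then $\tau=1$ and $\rho(\Psi)\ge R(m)$. So $U>m$ and $w_N>m+\sigma G(m)>1$. This gives (b).

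For (c), consider an interior point of $D_N$ where $0<w_N\le1$. There $U>0$, because $G(0)<0$. Thus $\Psi\in\Omega$, and $w_N$ is $C^2$ nearby. In the following, $C$ depends only on $c,f,d,\theta$, and the smoothness constants; in particular it is independent of $\eps$, $L$, and $N$. Direct differentiation gives
\[
|\nabla\tau|+|D^2\tau|\le C\eps\tau\qquad\text{and hence}\qquad|D\Psi-I|+|D^2\Psi|\le C\eps\tau.
\]
By \eqref{eq:global} and \eqref{eq:chain}, $|\nabla U|\le C$ and $|\Delta U+f(U)|\le C\eps\tau$. Writing $s:=\sigma\tau$ and using $G''\le0$ and \eqref{eq:G}, we find
\begin{align*}
-\Delta w_N&=-\big[1+sG'(U)\big]\Delta U-sG''(U)|\nabla U|^2-2G'(U)\nabla s\cdot\nabla U-G(U)\Delta s\\
&\ge\big[1+sG'(U)\big]f(U)-C\eps\tau\\
&\ge f(w_N)+(\mu\sigma-C\eps)\tau.
\end{align*}
We fix $\eps<\mu\sigma/C$, so that $-\Delta w_N>f(w_N)$ at every such point. If a translate $v$ of a solution touched $w_N$ as in (c), then at the contact point we would have $0<w_N=v\le1$ and $-\Delta w_N\le-\Delta v=f(w_N)$, which is impossible.
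\end{proof}

\section{Dilated domains}\label{sec:dilation}

When every point is regular, it suffices to increase $N$. This gives the following quantitative form of Theorem~\ref{thm:dilation}.

\begin{theorem}\label{thm:regular}
Given $\theta\in(0,1]$, there is $L_*>0$, depending only on $f,d,\theta$, and the smoothness constants, such that \eqref{eq:main} has exactly one solution if all points of $\overline\Omega$ are $(\theta,L_*)$-regular.
\end{theorem}

\begin{proof}
Take the uniform constant $c$ from Lemma~\ref{lem:Hopf} and the corresponding $L_1$ from Proposition~\ref{prop:barrier}. Let $L_*:=\max\{L_0,L_1\}$. A solution exists by \eqref{eq:cone} and Lemma~\ref{lem:basic}(iii).

Let $u$ and $v$ be solutions, and let $w_N$ be the barriers built from $u$. We claim that $w_N>v$ on $\overline\Omega\cap D_N$ for all $N\ge1$. If not, compactness provides a least $N$ for which $w_N(x)\le v(x)$ at some $x\in\overline\Omega\cap D_N$. By (b), $w_N(x)>0$ and $x$ is interior to both $\Omega$ and $D_N$. For $N'$ slightly less than $N$, we have $w_{N'}>v$ on a fixed neighborhood of $x$. So $v$ touches $w_N$ from below at $x$, contrary to (c).

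Letting $N\to\infty$ and using (a), we obtain $u\ge v$. Exchanging the solutions gives $u=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dilation}]
The domains $\kappa\Omega$ with $\kappa\ge1$ admit common smoothness constants. Let $L_*$ be the corresponding length for $\theta=1/2$. The normal field of $\kappa\Omega$ is Lipschitz with constant $C(\Omega)/\kappa$. So for large $\kappa$, it varies by at most $1/2$ within any ball $B_{L_*}(x)$. If this ball meets the boundary, any one of these normals is $(1/2,L_*)$-inward at $x$. Thus all points are $(1/2,L_*)$-regular, and Theorem~\ref{thm:regular} applies.
\end{proof}

\section{Epigraphs}\label{sec:epigraphs}

In an AUL epigraph, regularity may fail on a bounded set. A vertical shift of the second solution takes care of this set.

\begin{lemma}\label{lem:AUL}
Let $\Omega$ be an AUL epigraph with constant $M$, and let $\theta:=\frac12(1+M^2)^{-1/2}$. For each $L>0$, the points that are not $(\theta,L)$-regular form a bounded set.
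\end{lemma}

\begin{proof}
Suppose $|x_n|\to\infty$ and no $x_n$ is $(\theta,L)$-regular. Then each ball $B_L(x_n)$ contains a point $q_n\in\partial\Omega$. Along a subsequence, $\Omega-q_n$ converges to a set with $0$ on its boundary. By Definition~\ref{def:AUL}, this set is an $M$-Lipschitz epigraph in the direction of some unit vector $e$, so its normals satisfy $e\cdot\nu\ge2\theta$. Since the normals converge locally uniformly, $e\cdot\nu\ge\theta$ on $\partial\Omega\cap B_{2L}(q_n)$ for large $n$. Then $e$ is $(\theta,L)$-inward at $x_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AUL}]
An epigraph contains arbitrarily large balls, so a solution exists. Let $u$ and $v$ be solutions. By Lemmas~\ref{lem:AUL} and~\ref{lem:Hopf}, $u$ satisfies \eqref{eq:Hopf}, and Proposition~\ref{prop:barrier} provides barriers $w_N$. For $t>0$, let
\[
v_t(x',y):=v(x',y-t)\qquad\text{and}\qquad E_t:=\{y\ge\phi(x')+t\}\subset\Omega.
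\]

Fix $h>0$. By Lemma~\ref{lem:AUL}, the points of $E_h$ that are not $(\theta,L_1)$-regular lie in a compact subset of $\Omega$, on which $u$ has a positive minimum. Therefore (a) and (b) imply that for all large $N$,
\begin{equation}\label{eq:signs}
w_N>0\ \text{ on }E_h\cap D_N\qquad\text{and}\qquad w_N>1\ \text{ on }E_h\cap\partial D_N.
\end{equation}

For such $N$, we claim that $w_N>v_t$ on $E_t\cap D_N$ for all $t\ge h$. The set $E_t\cap D_N$ is empty for large $t$. So if the claim fails, compactness provides a greatest $t\geq h$ for which $w_N(x)\le v_t(x)$ at some $x\in E_t\cap D_N$. By \eqref{eq:signs}, $w_N(x)>0$ and $x$ is interior to both $E_t$ and $D_N$. For $t'$ slightly greater than $t$, we have $w_N>v_{t'}$ on a fixed neighborhood of $x$. So $v_t$ touches $w_N$ from below at $x$, contrary to (c).

Letting $N\to\infty$, we obtain $u\ge v_h$ for every $h>0$. Hence $u\ge v$, and exchanging the solutions gives $u=v$. The inequality $u\ge u_h$ also shows that $\partial_yu\ge0$. This derivative solves $-\Delta\partial_yu=f'(u)\partial_yu$. It is not identically zero, since $u$ vanishes on $\partial\Omega$ and is positive above it. By the strong maximum principle, $\partial_yu>0$ in $\Omega$.
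\end{proof}

\section{Open problems}\label{sec:open}

We end with two questions that our barriers do not answer. The uniqueness argument in Section~\ref{sec:ES} needs a ball of star centers but no boundary regularity, whereas \cite{JW} assumes boundary regularity but only one star center.

\begin{question}
Does \eqref{eq:main} have at most one positive bounded solution on every connected open set with star-shaped complement?
\end{question}

Our contact points stay away from the boundary because the lower solution vanishes there. Under Robin conditions this is no longer so, and uniqueness on Lipschitz epigraphs is posed as a problem in \cite[\S8.2]{BG}.

\begin{question}
Is there an analogue of the barrier \eqref{eq:barrier} for Robin boundary conditions?
\end{question}

\end{document}
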